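\documentclass[a4paper,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\setlist{leftmargin=9mm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}

\title{All optimal discrete Rellich inequalities on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all critical and all optimal weights in the discrete Rellich inequality by two series tests. The characterization extends to the $\ell^p$-inequalities of any real order $\alpha>0$ with $\alpha+p>2$, and this range is sharp. We also find an explicit optimal weight for all $\alpha>0$ and $p>1$, and we prove one and disprove another conjecture of \v Stampach and Waclawek on the higher order inequalities.
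\end{abstract}

\maketitle

\section{Introduction}

In its classical form, the discrete Hardy inequality is the estimate
\begin{equation}\label{eq:hardy}
 \sum_{n=1}^{\infty}|u_n-u_{n-1}|^2\geq\frac14\sum_{n=1}^{\infty}\frac{|u_n|^2}{n^2}
\end{equation}
for sequences $u$ with $u_0=0$. Its constant is sharp, but its weight is not maximal. M.~Keller, Y.~Pinchover, and F.~Pogorzelski~\cite{KPP} replaced $1/(4n^2)$ by the larger sequence $(-\Delta\sqrt n)/\sqrt n$, where $\Delta u_n:=u_{n-1}-2u_n+u_{n+1}$, and showed that this sequence cannot be increased any more. For the $\ell^p$-version, see~\cite{FKP,Fischer}.

The corresponding problem of the second order asks for the non-negative sequences $\rho$ such that
\begin{equation}\label{eq:rellich}
 \sum_{n=1}^{\infty}|\Delta u_n|^2\geq\sum_{n=2}^{\infty}\rho_n|u_n|^2
\end{equation}
for all finitely supported $u$ with $u_0=u_1=0$. These sequences are the \emph{Rellich weights}. Following~\cite{DFP,KPP,GKS}, we call such a weight \emph{optimal} if it meets three requirements.
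\begin{enumerate}
\item[1.] (\emph{Criticality}) The only weight which is point-wise greater than or equal to $\rho$ is $\rho$ itself.
\item[2.] (\emph{Non-attainability}) Among all sequences $u$ obeying the boundary conditions, finitely supported or not, only $u=0$ makes the two sides of the inequality finite and equal.
\item[3.] (\emph{Optimality near infinity}) Given $m\in\N$ and $\eps>0$, the inequality with $(1+\eps)\rho$ in place of $\rho$ fails for some finitely supported $u$ vanishing at all $n<m$.
\end{enumerate}

B.~Gerhat, D.~Krej\v ci\v r\'ik, and F.~\v Stampach~\cite{GKS} proved that
\[
 \rho^{\rm GKS}_n:=\frac{(-\Delta)^2n^{3/2}}{n^{3/2}}>\frac{9}{16n^4},\quad n\geq2,
\]
is a Rellich weight with properties 2 and 3, and they left its criticality open. X.~Huang and D.~Ye~\cite{HY} gave another weight, as well as the sharp constants for all integer orders. The first optimal Rellich weight is due to F.~\v Stampach and J.~Waclawek~\cite{SW1}, who also showed that $\rho^{\rm GKS}$ is not critical. The same authors constructed optimal weights for all integer orders in $\ell^p$~\cite{SW2} and for all real orders in $\ell^2$~\cite{SW3}. Their general criteria, \cite[Thm.~3]{SW1} and \cite[Thm.~2.8]{SW2}, are sufficient conditions. They require a parameter sequence to satisfy a chain of higher order monotonicity assumptions and to have an asymptotic expansion of a prescribed form.

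The purpose of this article is to find \emph{all} optimal weights. For the Rellich inequality, the answer is as follows.

\begin{theorem}\label{thm:rellich}
A non-negative sequence $\rho=\{\rho_n\}_{n\geq2}$ is a critical Rellich weight if and only if $\rho=(-\Delta)^2g/g$ for a sequence $g$ such that $g_0=g_1=0$, $g_n>0$ for $n\geq2$, and
\[
 \sum_{n=2}^{\infty}\frac{n^2}{g_n^2}=\infty.
\]
In this case, $g$ is unique up to a positive factor, and $\rho$ is optimal if and only if
\[
 \sum_{n=2}^{\infty}\frac{g_n^2}{n^4}=\infty.
\]
\end{theorem}

\begin{remark}
No regularity of $g$ is assumed, and the validity of~\eqref{eq:rellich} is a part of the conclusion. For instance, suppose that $g$ is positive for $n\ge2$, satisfies the boundary conditions and $(-\Delta)^2g\geq0$, and is of the order $n^{3/2}\log^\theta n$. Then the weight is critical exactly for $\theta\leq1/2$ and optimal exactly for $|\theta|\leq1/2$.
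\end{remark}

The theorem explains what is missing in $\rho^{\rm GKS}$: the sequence $n^{3/2}$ does not vanish at $n=1$. The choice $g_n=n^{3/2}-n$ corrects this without changing $(-\Delta)^2g$. Consequently,
\begin{equation}\label{eq:new}
 \rho_n=\frac{\rho_n^{\rm GKS}}{1-n^{-1/2}}=\frac{9}{16n^4}+\frac{9}{16n^{9/2}}+\Oo\left(\frac1{n^5}\right)
\end{equation}
is an optimal Rellich weight. It exceeds $\rho^{\rm GKS}$ at every point. For large $n$, it also exceeds the weights of \cite[Thm.~4]{SW1} and \cite[Thm.~2.11]{SW2}, which equal $9/(16n^4)+\Oo(n^{-5})$.

We obtain Theorem~\ref{thm:rellich} from a result for an arbitrary order $\alpha>0$ and exponent $p>1$. Let $q:=p/(p-1)$. For a sequence $u$ indexed by $\N$, let $\nabla^\alpha u$ be the sequence of coefficients of the formal power series $(1-z)^\alpha\sum_{n\geq1}u_nz^n$. A non-negative sequence $\rho$ is a \emph{weight of order $\alpha$} if
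\begin{equation}\label{eq:general}
 \sum_{n=1}^{\infty}|\nabla^\alpha u_n|^p\geq\sum_{n=1}^{\infty}\rho_n|u_n|^p
\end{equation}
for all finitely supported $u$, and its optimality is defined as above. When $p=2$, Parseval's identity shows that the left-hand side is the form of the fractional Laplacian studied in~\cite{SW3}. The inverse $K:=\nabla^{-\alpha}$ and its transpose act by
\[
 Kf_n=\sum_{k=1}^{n}a_{n-k}f_k,\qquad K^*\mu_k=\sum_{n=k}^{\infty}a_{n-k}\mu_n,\qquad a_j:=\frac{\Gamma(j+\alpha)}{\Gamma(\alpha)\,j!}>0.
\]

We call a sequence $\mu\geq0$ \emph{admissible} if $0<\sum_n n^{\alpha-1}\mu_n<\infty$. For such $\mu$, we put
\begin{equation}\label{eq:hg}
 H:=K^*\mu,\qquad h:=H^{q-1},\qquad g:=Kh,\qquad\rho[\mu]:=\frac{\mu}{g^{p-1}}.
\end{equation}
Here $g$ is positive because $h_1>0$. Our test for criticality involves the sequences
\[
 M_n:=\sum_{j=n}^{\infty}j^{\alpha-1}\mu_j,\qquad G_n:=\sum_{k=1}^{n}M_k^{q-1},
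\]
and it reads
\begin{equation}\label{eq:test}
 \sup_{n}G_n<\infty\qquad\mbox{or}\qquad\sum_{n=1}^{\infty}\frac{M_n^{q-2}}{G_n^2}=\infty.
\end{equation}
If $G$ is unbounded, then all $M_n$ are positive, so the series is well defined.

\begin{theorem}\label{thm:main}
Let $\alpha>0$ and $p>1$.
\begin{enumerate}
\item[\rm(i)] A non-negative sequence $\rho$ is a weight of order $\alpha$ if and only if $\rho\leq\rho[\mu]$ for some admissible $\mu$. Every critical weight equals $\rho[\mu]$, where $\mu$ is unique up to a positive factor.
\item[\rm(ii)] If $\alpha+p>2$, then $\rho[\mu]$ is critical if and only if~\eqref{eq:test} holds. If $\alpha+p\leq2$, then~\eqref{eq:test} is necessary for criticality, but not sufficient.
\item[\rm(iii)] A critical weight $\rho[\mu]$ is optimal if and only if $h\notin\ell^p(\N)$.
\end{enumerate}
\end{theorem}

The range $\alpha+p>2$ contains all $\alpha\geq1$ with $p>1$, and all $\alpha>0$ with $p\geq2$. Since~\eqref{eq:test} depends only on $M$ and $p$, the critical weights of all orders in this range are parametrized by the same set of sequences $M$. For $\alpha+p\leq2$, we have a necessary and sufficient condition too (Proposition~\ref{prop:null}), but it is variational and we do not reduce it to a series test.

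For an integer order $\alpha=\ell$, it is customary to let the sequences start at $n=\ell$ and vanish before, as we did for $\ell=2$. We use this shifted index in the next theorem and in Section~\ref{sec:conj}. With $\nabla^*v_n:=v_n-v_{n+1}$, we write
\[
 -\Delta_p^{(\ell)}g:=(\nabla^*)^\ell\bigl(|\nabla^\ell g|^{p-2}\nabla^\ell g\bigr),
\]
which equals $(-\Delta)^\ell g$ for $p=2$. Theorem~\ref{thm:rellich} is the case $\ell=2$ of claim (ii) below.

\begin{theorem}\label{thm:integer}
Let $\ell\in\N$ and let $\rho=\{\rho_n\}_{n\geq\ell}$ be non-negative. Let $g$ range over the sequences which vanish for $n<\ell$ and are positive for $n\geq\ell$.
\begin{enumerate}
\item[\rm(i)] For $p>1$, $\rho$ is an optimal weight of order $\ell$ if and only if $\rho=-\Delta_p^{(\ell)}g/g^{p-1}$ for some $g$ such that $\nabla^\ell g_n\to0$ and
\[
 \sum_{n=\ell}^{\infty}|\nabla^\ell g_n|^p=\infty,\qquad\sum_{n=\ell}^{\infty}\frac{n^{2\ell-2}}{g_n^2\,|\nabla^\ell g_n|^{p-2}}=\infty.
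\]
\item[\rm(ii)] For $p=2$, $\rho$ is a critical weight of order $\ell$ if and only if $\rho=(-\Delta)^\ell g/g$ for some $g$ with $\sum_{n\geq\ell}n^{2\ell-2}/g_n^2=\infty$. Then $g$ is unique up to a positive factor, and $\rho$ is optimal if and only if $\sum_{n\geq\ell}g_n^2/n^{2\ell}=\infty$.
\end{enumerate}
\end{theorem}

We also obtain a concrete optimal weight for every pair $(\alpha,p)$, including those with $\alpha+p\leq2$.

\begin{theorem}\label{thm:explicit}
Let $\alpha>0$, $p>1$, and $c_\alpha:=\Gamma(\alpha+1/q)/\Gamma(1/q)$. Then
\begin{equation}\label{eq:explicit}
 \rho_n^{(\alpha,p)}:=\left(\frac{c_\alpha\Gamma(n)}{\Gamma(n+\alpha-1/p)}\right)^{p-1}\sum_{j=0}^{\infty}(-1)^j\binom{\alpha}{j}\left(\frac{\Gamma(n+j-1/p)}{\Gamma(n+j)}\right)^{p-1}
\end{equation}
is an optimal weight of order $\alpha$, and
\begin{equation}\label{eq:knopp}
 \rho_n^{(\alpha,p)}>\left(\frac{c_\alpha\Gamma(n)}{\Gamma(n+\alpha)}\right)^{p},\quad n\in\N.
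\end{equation}
\end{theorem}

The right-hand side of~\eqref{eq:knopp} is the weight in the sharp inequality of Knopp and Hardy for the Ces\`aro means of order $\alpha$, see~\cite{Knopp,Hardy}. Thus Theorem~\ref{thm:explicit} improves that inequality to an optimal one. The case $\alpha\in\N$ of~\eqref{eq:explicit} is the weight of~\cite{SW2} and the case $p=2$ is that of~\cite{SW3}. Our choice of Gamma quotients, and the use of complete monotonicity to handle them, follow these papers.

The proofs in~\cite{GKS,SW1,SW2,SW3} factorize the operator or lower its order step by step. We invert it instead. The matrix of $K$ is non-negative, and the first claim of Theorem~\ref{thm:main}(i) is an instance of the Schur test and its converse~\cite{Gagliardo,HS}. Our main contribution is to compare the remainder, for every $\alpha$ and $p$, with a quadratic Dirichlet form, and to decide explicitly when this form is recurrent. Several ingredients have precedents in the first order theory: the link between criticality and recurrence~\cite{TU}, weights built from Green potentials~\cite{DKP}, the description of the optimal Hardy weights on the continuous half-line~\cite{PV}, and the integral and summation tests for minimal solutions of half-linear equations~\cite{DE,DF}.

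In Section~\ref{sec:hardy}, we illustrate the method on the Hardy inequality and prove a lemma needed later. Theorems~\ref{thm:main}, \ref{thm:integer}, and~\ref{thm:explicit} are proved in Section~\ref{sec:rellich}. Section~\ref{sec:conj} extends~\eqref{eq:new} to all integer orders and all $p$, settles two conjectures from~\cite{SW2}, and lists open problems. Proofs of four auxiliary lemmas are deferred to the appendices.

\section{The Hardy inequality}\label{sec:hardy}

The case $\alpha=1$, $p=2$ is well understood. We revisit it because all the other cases will be compared with it.

\subsection{Proof of the Hardy inequality}

Let $\mu$ be admissible with infinite support. Then $h_k=\sum_{n\geq k}\mu_n$, $g_n=\sum_{k\leq n}h_k$, and $-\Delta g=\mu$. Given a finitely supported real sequence $u$, we write $\nabla u=h\psi$ and get
\begin{align*}
 \sum_{k=1}^{\infty}|\nabla u_k|^2-\sum_{n=1}^{\infty}\frac{\mu_n}{g_n}u_n^2
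 &=\sum_{n=1}^{\infty}\mu_n\left[\sum_{k=1}^{n}h_k\psi_k^2-\frac{1}{g_n}\Bigl(\sum_{k=1}^{n}h_k\psi_k\Bigr)^2\right]\\
 &=\sum_{n=1}^{\infty}\mu_n\min_{z\in\R}\sum_{k=1}^{n}h_k(\psi_k-z)^2.
\end{align*}
The remainder is therefore a sum of variances. It is this form of the remainder that survives the passage to higher orders.

\subsection{Criticality of the Hardy inequality}

Such sums of variances can be evaluated by the usual updating formula for a weighted variance.

\begin{lemma}\label{lem:model}
Let $b_k>0$ and $\nu_n\geq0$, put $B_n:=\sum_{k\leq n}b_k$ and $T_k:=\sum_{n\geq k}\nu_n$, and assume that $0<T_k<\infty$ for all $k$. For a real sequence $\psi$, let
\[
 \bar\psi_n:=\frac{1}{B_n}\sum_{k=1}^{n}b_k\psi_k,\qquad V_n:=\min_{z\in\R}\sum_{k=1}^{n}b_k(\psi_k-z)^2.
\]
Then
\begin{equation}\label{eq:model}
 \sum_{n=1}^{\infty}\nu_nV_n=\sum_{k=2}^{\infty}\frac{T_kB_kB_{k-1}}{b_k}(\bar\psi_k-\bar\psi_{k-1})^2.
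\end{equation}
If $B_n\to\infty$ and $Z:=\sum_{k\geq2}b_k/(T_kB_kB_{k-1})<\infty$, then $\sum_n\nu_nV_n\geq\psi_1^2/Z$ for all finitely supported $\psi$.
\end{lemma}

\begin{proof}
The minimum in $V_k$ is attained at $z=\bar\psi_k$. With $\delta:=\bar\psi_k-\bar\psi_{k-1}$, we have $b_k(\psi_k-\bar\psi_k)=B_{k-1}\delta$, and so
\[
 V_k=V_{k-1}+B_{k-1}\delta^2+b_k(\psi_k-\bar\psi_k)^2=V_{k-1}+\frac{B_kB_{k-1}}{b_k}\delta^2.
\]
Since $V_1=0$, this gives~\eqref{eq:model}. If $\psi$ is finitely supported and $B_n\to\infty$, then $\bar\psi_n\to0$. As $\bar\psi_1=\psi_1$, the last claim follows from the Cauchy--Schwarz inequality.
\end{proof}

For $b=T=h$, we have $\bar\psi=u/g$, and~\eqref{eq:model} is the familiar ground state representation with the coefficients $g_kg_{k-1}$. It leads to the classical criticality test $\sum_k1/(g_kg_{k-1})=\infty$.

\section{The Rellich inequality and its generalizations}\label{sec:rellich}

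In this section, $\alpha>0$ and $p>1$ are arbitrary and sequences are indexed by $\N$. The symbols $\lesssim$, $\gtrsim$, and $\asymp$ denote inequalities up to positive factors which, unless stated otherwise, depend only on $\alpha$ and $p$. Since $a_j\asymp(j+1)^{\alpha-1}$, we have
\begin{equation}\label{eq:a}
 a_{n-k}\asymp n^{\alpha-1}\quad\mbox{for } n\geq2k-1.
\end{equation}
The upper bound in~\eqref{eq:a} holds for all $n\geq k$ if $\alpha\geq1$, and the lower bound holds for all $n\geq k$ if $\alpha\leq1$. For an admissible $\mu$, it follows that $H$ is finite and
\begin{equation}\label{eq:HM}
 H_k\gtrsim M_{2k-1},\qquad\mbox{while}\quad H_k\lesssim M_k\ \mbox{ if }\alpha\geq1.
\end{equation}
The sequence $M$ is non-increasing, and therefore
\begin{equation}\label{eq:G}
 nM_n^{q-1}\leq G_n,\qquad G_{2n}\leq2G_n,\qquad G_{2n}\leq2\sum_{k=1}^{n}M_{2k-1}^{q-1}.
\end{equation}

\subsection{Proof of the inequality}

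We need two elementary lemmas, which are proved in Appendices~\ref{app:dense} and~\ref{app:jensen}.

\begin{lemma}\label{lem:dense}
For every $m\in\N$, the sequences $\nabla^\alpha u$, where $u$ is finitely supported in $[m,\infty)$, form a dense subspace of $\ell^p(\{m,m+1,\dots\})$.
\end{lemma}

\begin{lemma}\label{lem:jensen}
If $\pi_k\geq0$, $\sum_{k=1}^n\pi_k=1$, and $\psi_k\geq0$, then
\[
 \sum_{k=1}^{n}\pi_k\psi_k^2-\Bigl(\sum_{k=1}^{n}\pi_k\psi_k^{2/p}\Bigr)^p\asymp\min_{z\in\R}\sum_{k=1}^{n}\pi_k(\psi_k-z)^2.
\]
\end{lemma}

We substitute $u=Kf$ in~\eqref{eq:general}. Each entry of $Kf$ depends on finitely many entries of $f$. By Lemma~\ref{lem:dense} and Fatou's lemma, $\rho\geq0$ is thus a weight if and only if
\[
 D(f):=\sum_{k=1}^{\infty}|f_k|^p-\sum_{n=1}^{\infty}\rho_n|Kf_n|^p\geq0\quad\mbox{for all } f\in\ell^p(\N).
\]
In this case, $f\mapsto\rho^{1/p}Kf$ is bounded on $\ell^p(\N)$, so $D$ is continuous. Note also that $D(f)\geq D(|f|)$.

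Let $\mu$ be admissible and $\rho=\rho[\mu]$. For $k\leq n$, we put $w_{nk}:=\mu_na_{n-k}h_k$. By~\eqref{eq:hg},
\begin{equation}\label{eq:marginals}
 \sum_{k=1}^{n}w_{nk}=\mu_ng_n,\qquad\sum_{n=k}^{\infty}w_{nk}=h_k^p.
\end{equation}
The remainder will be described by the quadratic form
\[
 \E(\psi):=\sum_{n=1}^{\infty}\min_{z\in\R}\sum_{k=1}^{n}w_{nk}(\psi_k-z)^2.
\]

\begin{proposition}\label{prop:remainder}
The sequence $\rho[\mu]$ is a weight. Moreover, if $\psi\geq0$ and $f=h\psi^{2/p}\in\ell^p(\N)$, then $D(f)\asymp\E(\psi)$.
\end{proposition}

\begin{proof}
The numbers $\pi_{nk}:=a_{n-k}h_k/g_n$, $1\leq k\leq n$, have the sum $1$. By~\eqref{eq:marginals},
\[
 D(f)=\sum_{n=1}^{\infty}\mu_ng_n\left[\sum_{k=1}^{n}\pi_{nk}\psi_k^2-\Bigl(\sum_{k=1}^{n}\pi_{nk}\psi_k^{2/p}\Bigr)^p\right],
\]
and Lemma~\ref{lem:jensen} gives $D(f)\asymp\E(\psi)$. Now let $f\in\ell^p(\N)$ be arbitrary. If $h_k=0$, then $\rho_n=0$ for all $n\geq k$, so $f_k$ does not enter the second sum in $D(f)$. Choosing $\psi\geq0$ with $|f|=h\psi^{2/p}$ on the support of $h$, we get
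\begin{equation}\label{eq:Dlower}
 D(f)\geq D(h\psi^{2/p})\gtrsim\E(\psi)\geq0.\qedhere
\end{equation}
\end{proof}

Conversely, we show that every weight $\rho$ is dominated by some $\rho[\mu]$. We may assume that $\rho\neq0$. For large $N$, the maximum $\lambda_N$ of $\sum_{n\leq N}\rho_n|Kf_n|^p$ over the unit sphere of the real space $\ell^p(\{1,\dots,N\})$ lies in $(0,1]$. It is attained at some $f^N\geq0$, which satisfies the Lagrange equations
\[
 \lambda_N(f_k^N)^{p-1}=\sum_{n=k}^{N}a_{n-k}\,\rho_n(Kf^N_n)^{p-1},\quad 1\leq k\leq N.
\]
The right-hand side is positive for $k=1$, so we may rescale $f^N$ to have $f_1^N=1$. For each $k$, the quotient $a_{n-k}/a_{n-1}$ is bounded in $n\geq k$. Comparing the $k$-th equation with the first one, we see that $f_k^N$ is bounded in $N$. Hence a subsequence of $f^N$ converges point-wise to some $f\geq0$ with $f_1=1$, and Fatou's lemma gives
\[
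 f^{p-1}\geq K^*\mu,\quad\mbox{where }\ \mu:=\rho\,(Kf)^{p-1}.
\]
It follows that $\mu$ is admissible and $h\leq f$. Therefore $g\leq Kf$ and $\rho[\mu]\geq\rho$. If $\rho$ is critical, then $\rho=\rho[\mu]$. This proves Theorem~\ref{thm:main}(i) apart from the uniqueness, which is shown below.

\subsection{On the optimality of $\rho[\mu]$}

If $h_k>0$, then there is $n\geq k$ with $\mu_n>0$, and both $w_{n1}$ and $w_{nk}$ are positive. Keeping only these terms of $\E$, we find $\kappa_k>0$, depending on $\mu$, such that
\begin{equation}\label{eq:connected}
 \E(\psi)\geq\kappa_k(\psi_k-\psi_1)^2\quad\mbox{for all }\psi.
\end{equation}

\subsubsection{Criticality}

A \emph{null sequence} consists of finitely supported $\psi^N\geq0$ such that $\psi_1^N=1$ and $\E(\psi^N)\to0$. Its existence expresses the recurrence of the bipartite network with the conductances $w_{nk}$.

\begin{proposition}\label{prop:null}
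The weight $\rho[\mu]$ is critical if and only if there is a null sequence. In this case, $\rho[\mu']=\rho[\mu]$ implies that $\mu'$ is a multiple of $\mu$.
\end{proposition}

\begin{proof}
Write $\rho=\rho[\mu]$. If there is no null sequence, then $\E(\psi)\geq c\psi_1^2$ for some $c>0$ and all finitely supported $\psi\geq0$. By~\eqref{eq:Dlower} and the continuity of $D$, we get $D(f)\geq c'|f_1|^p$ on $\ell^p(\N)$ with $c'>0$. Since $Kf_1=f_1$, the entry $\rho_1$ can be increased.

Let $\psi^N$ be a null sequence and $f^N:=h(\psi^N)^{2/p}$. Then $D(f^N)\to0$, and~\eqref{eq:connected} shows that $f^N\to h$ and $Kf^N\to g$ point-wise. For any weight $\tilde\rho\geq\rho$ and any $n$, we have
\[
 0\leq(\tilde\rho_n-\rho_n)(Kf_n^N)^p\leq D(f^N)\to0.
\]
As $g_n>0$, we conclude that $\tilde\rho=\rho$.

Finally, let $\rho[\mu']=\rho$. Then $\mu'$ and $\mu$ have the same support, and so do the associated sequences $h'$ and $h$. We apply~\eqref{eq:Dlower} and~\eqref{eq:connected}, written for $\mu'$, to $f^N$. In the limit, they give $h_k/h_k'=h_1/h_1'$ on the common support. Hence $h'$ is a multiple of $h$, and $\mu'=\rho\,(Kh')^{p-1}$ is a multiple of $\mu$.
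\end{proof}

We turn to Theorem~\ref{thm:main}(ii) and proceed in three steps.

1) \emph{Necessity of~\eqref{eq:test}}: Suppose that $G_n\to\infty$ and that the series in~\eqref{eq:test} converges. We use Lemma~\ref{lem:model} with
\[
 b_k:=M_{2k-1}^{q-1},\qquad\nu_j:=M_{2j-1}-M_{2j+1},\qquad T_k=M_{2k-1}.
\]
By~\eqref{eq:a} and~\eqref{eq:HM}, we have $w_{nk}\gtrsim n^{\alpha-1}\mu_nb_k$ for $k\leq\lceil n/2\rceil$. Dropping the other terms of $\E$, we obtain
\[
 \E(\psi)\gtrsim\sum_{n=1}^{\infty}n^{\alpha-1}\mu_nV_{\lceil n/2\rceil}=\sum_{j=1}^{\infty}\nu_jV_j.
\]
Further, $B_k\geq G_{2k}/2$ by~\eqref{eq:G}, and $B_{k-1}\geq B_k/2$ for $k\geq2$ because $b$ is non-increasing. Thus $B_k\to\infty$ and
\[
 Z\leq8\sum_{k=2}^{\infty}\frac{M_{2k-1}^{q-2}}{G_{2k-1}^2}<\infty.
\]
The lemma excludes a null sequence, so $\rho[\mu]$ is not critical.

2) \emph{Sufficiency of~\eqref{eq:test}}: This step relies on the condition
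\begin{equation}\label{eq:reg}
 \sup_{n\in\N}\frac{1}{G_n}\sum_{k=1}^{n}h_k<\infty.
\end{equation}
The following lemma, proved in Appendix~\ref{app:reg}, is the only place where the assumption $\alpha+p>2$ is used.

\begin{lemma}\label{lem:reg}
If $\alpha+p>2$, then every admissible $\mu$ satisfies~\eqref{eq:reg}.
\end{lemma}

\begin{proposition}\label{prop:suff}
For any $\alpha>0$ and $p>1$, conditions~\eqref{eq:test} and~\eqref{eq:reg} imply that $\rho[\mu]$ is critical.
\end{proposition}

\begin{proof}
If $G$ is bounded, then $h\in\ell^1(\N)\subset\ell^p(\N)$. Let $\psi^N$ be the indicator of $\{1,\dots,N\}$. The choice $z=1$ and~\eqref{eq:marginals} give $\E(\psi^N)\leq\sum_{k>N}h_k^p\to0$, so we have a null sequence.

Otherwise, put $\sigma_i:=M_i^{q-2}/G_i^2$, so that $S_N:=\sum_{i\leq N}\sigma_i\to\infty$. For a fixed $N$, define
\[
 d_t:=\begin{cases}\sigma_{\lceil t/2\rceil}&\mbox{if }\ t\leq2N,\\ 0&\mbox{if }\ t>2N,\end{cases}
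 \qquad\psi_k:=\sum_{t=k}^{\infty}d_t.
\]
Then $\psi_1=2S_N$. With $z=\psi_n$ in the $n$-th term of $\E$, we get
\begin{equation}\label{eq:energy}
 \E(\psi)\leq\sum_{n=1}^{\infty}\sum_{k=1}^{n}w_{nk}\Bigl(\sum_{t=k}^{n-1}d_t\Bigr)^2\leq2\sum_{s=1}^{\infty}d_s\sum_{k=1}^{s}h_kX_{ks},
\end{equation}
where
\[
 X_{ks}:=\sum_{t=s}^{\infty}d_t\sum_{n>t}a_{n-k}\mu_n.
\]
We claim that $X_{ks}\lesssim1/G_s$ for $k\leq s$.

For $t\geq2s$, the inner sum is $\lesssim M_t\leq M_{\lceil t/2\rceil}$ by~\eqref{eq:a}. Up to a constant, these $t$ therefore contribute at most
\[
 \sum_{i=s}^{\infty}\frac{M_i^{q-1}}{G_i^2}\leq\frac{1}{G_s}+\sum_{i>s}\left(\frac{1}{G_{i-1}}-\frac{1}{G_i}\right)\leq\frac{2}{G_s}.
\]
For $s\leq t<2s$, the index $i=\lceil t/2\rceil$ satisfies $s/2\leq i\leq s$. Then~\eqref{eq:G} yields
\[
 d_tM_s\leq\frac{M_i^{q-1}}{G_i^2}\leq\frac{1}{iG_i}\leq\frac{4}{sG_s}.
\]
Moreover,
\[
 \sum_{t=s}^{2s-1}\sum_{n>t}a_{n-k}\mu_n=\sum_{n>s}\min\{n-s,s\}\,a_{n-k}\mu_n\lesssim sM_s.
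\]
Here we used~\eqref{eq:a} for $n\geq2s$, and $(n-s)a_{n-k}\lesssim(n-k+1)^\alpha\leq2sn^{\alpha-1}$ for $s<n<2s$. The last two displays bound the contribution of $s\leq t<2s$ by a multiple of $1/G_s$, and the claim follows.

By~\eqref{eq:energy} and~\eqref{eq:reg}, we now have $\E(\psi)\leq CS_N$ with $C$ independent of $N$. Hence $\E(\psi/\psi_1)\leq C/(4S_N)\to0$, and there is a null sequence.
\end{proof}

3) \emph{Sharpness of the range}: Let $\alpha+p\leq2$. Then $\alpha<1$ and $\beta:=(1-\alpha)(q-1)\geq1$. Let $\mu$ be supported at the points $L=2^j$, $j\in\N$, with $L^{\alpha-1}\mu_L=(j/L)^{1/q}$. Then
\begin{equation}\label{eq:Mlog}
 M_n\asymp n^{-1/q}\log^{1/q}(n+1),\qquad G_n\asymp n^{1/q}\log^{1/p}(n+1).
\end{equation}
The terms of the series in~\eqref{eq:test} are comparable with $1/(n\log(n+1))$, so the series diverges.

On the other hand, $w_{nk}\gtrsim n^{\alpha-1}\mu_nh_k$ for all $k\leq n$, since $\alpha<1$. Thus $\E(\psi)\gtrsim\sum_n\nu_nV_n$ in the notation of Lemma~\ref{lem:model} with $b=h$ and $T=M$. From $H_k\geq a_{L-k}\mu_L$, we obtain
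\[
 B_L\gtrsim\mu_L^{q-1}\sum_{i=1}^{L}i^{-\beta}\geq\mu_L^{q-1}L^{1-\beta}\sum_{i=1}^{L}\frac1i\gtrsim L^{1/q}j^{1+1/p}.
\]
Consequently, $B_n\to\infty$ and
\[
 \sum_{L<k\leq2L}\frac{b_k}{T_kB_kB_{k-1}}\leq\frac{1}{M_{2L}B_L}\lesssim\frac{1}{j^2}.
\]
Hence $Z<\infty$, and $\rho[\mu]$ is not critical. This completes the proof of Theorem~\ref{thm:main}(ii).

\begin{remark}\label{rem:sharp}
The sequence $\mu_n=n^{-\alpha-1/q}\log^{1/q}(n+1)$ satisfies~\eqref{eq:Mlog} as well. For this sequence, $H_k\lesssim M_k+k^\alpha\max_{k\leq n<2k}\mu_n\lesssim M_k$, so~\eqref{eq:reg} holds and $\rho[\mu]$ is critical. Thus, for $\alpha+p\leq2$, no test depending only on the order of magnitude of $M_n$ can decide criticality.
\end{remark}

\subsubsection{Non-attainability}

By~\eqref{eq:marginals}, we have $\sum_n\rho_ng_n^p=\sum_kh_k^p$. If $h\in\ell^p(\N)$, then $u=g$ attains the equality in~\eqref{eq:general}, and $\rho[\mu]$ is not optimal.

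Suppose that $h\notin\ell^p(\N)$. Then $\mu$ has infinite support and $h$ is positive. Let both sides of~\eqref{eq:general} be finite and equal for some $u$. Then $f:=\nabla^\alpha u\in\ell^p(\N)$ and $D(f)=0$. By~\eqref{eq:Dlower} and~\eqref{eq:connected}, $|f|$ is a constant multiple of $h$. The constant must be zero, and hence $u=0$.

\subsubsection{Optimality near infinity}

For first order inequalities, this property is known to follow from the other two~\cite{KP,Fischer}. The same is true here. Let $\rho[\mu]$ be critical, $h\notin\ell^p(\N)$, and $m\in\N$. We take a null sequence $\psi^N$, which tends to $1$ point-wise by~\eqref{eq:connected}. Let $\tilde\psi^N$ be obtained from $\psi^N$ by replacing the entries with $k<m$ by zeros, and put $f^N:=h(\tilde\psi^N)^{2/p}$. The functional $\sqrt{\E}$ is a seminorm, and the choice $z=0$ shows that $\E(\psi)\leq\sum_kh_k^p\psi_k^2$. Therefore
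\[
 D(f^N)\lesssim\E(\tilde\psi^N)\leq2\E(\psi^N)+2\sum_{k<m}h_k^p(\psi_k^N)^2=\Oo(1),\quad N\to\infty.
\]
At the same time, $\|f^N\|_p\to\infty$ by Fatou's lemma. Given $\eps>0$, we thus have
\[
 \|f^N\|_p^p<(1+\eps)\sum_{n=1}^{\infty}\rho_n|Kf_n^N|^p
\]
for large $N$. By Lemma~\ref{lem:dense}, this strict inequality persists when $f^N$ is replaced by $\nabla^\alpha u$ for a suitable $u$ finitely supported in $[m,\infty)$. The proof of Theorem~\ref{thm:main} is complete.

\subsection{Integer orders}

We prove Theorem~\ref{thm:integer}. The shift of the index does not affect the convergence of the series in its statement, so we keep the index set $\N$. For $\alpha=\ell$, the operator $K^*$ is the $\ell$-fold iteration of $v_k\mapsto\sum_{n\geq k}v_n$.

If $\mu$ is admissible, then $H_k\to0$ by~\eqref{eq:HM}, and $(\nabla^*)^\ell H=\mu$. Conversely, let $H\neq0$ tend to zero and $\mu:=(\nabla^*)^\ell H\geq0$. Then all differences of $H$ tend to zero, and $\ell$ successive summations give $H=K^*\mu$. In particular, $\mu$ is admissible. Hence the sequences $g$ arising in~\eqref{eq:hg} are exactly the positive sequences with
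\begin{equation}\label{eq:class}
 \nabla^\ell g_n\to0\quad\mbox{and}\quad-\Delta_p^{(\ell)}g\geq0,
\end{equation}
and we have $h=\nabla^\ell g$ and $\mu=-\Delta_p^{(\ell)}g$.

For such $g$, formulas \eqref{eq:a}--\eqref{eq:G} give $g_n\lesssim n^{\ell-1}G_n$ as well as
\[
 g_n\gtrsim n^{\ell-1}\sum_{k\leq\lceil n/2\rceil}M_{2k-1}^{q-1}\geq\frac12n^{\ell-1}G_n.
\]
Thus $g_n\asymp n^{\ell-1}G_n$.

(i) Let $h\notin\ell^p(\N)$. Then $h$ is positive, and $G$ is unbounded by~\eqref{eq:reg}. Since $h^{2-p}=H^{q-2}$, the second series of the claim is comparable with $\sum_nH_n^{q-2}/G_n^2$. By~\eqref{eq:HM} and~\eqref{eq:G}, its terms lie, up to constants, between $\sigma_n$ and $\sigma_{2n-1}$, where $\sigma_n=M_n^{q-2}/G_n^2$. The monotonicity of $M^{q-2}$ and~\eqref{eq:G} imply that $\sigma_{2n}\lesssim\sigma_{2n-1}+\sigma_{2n+1}$. Hence $\sum_n\sigma_n$ and $\sum_n\sigma_{2n-1}$ converge or diverge together, and the second series of the claim diverges if and only if~\eqref{eq:test} holds. It remains to apply Theorem~\ref{thm:main}.

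(ii) Let $p=2$. We first check that a positive $g$ with $(-\Delta)^\ell g\geq0$ and $\sum_nn^{2\ell-2}/g_n^2=\infty$ satisfies~\eqref{eq:class}. A sequence whose difference is eventually of one sign is eventually monotone, and so it is eventually of one sign itself. By iteration, $h=\nabla^\ell g$ is eventually monotone and has a limit $c\in[-\infty,\infty]$. Then $g_n/n^\ell\to c/\ell!$ by the Stolz--Ces\`aro theorem. The positivity of $g$ excludes $c<0$, and the divergence of the series excludes $c>0$.

For $q=2$, condition~\eqref{eq:test} says that $\sum_nG_n^{-2}=\infty$, which is the first series test of the claim. Next, $h\in\ell^2(\N)$ is equivalent to $M\in\ell^2(\N)$ by~\eqref{eq:HM}. The bound $M_n\leq G_n/n$ and the Hardy inequality~\eqref{eq:hardy} show that the latter is equivalent to $\sum_nG_n^2/n^2<\infty$, that is, to $\sum_ng_n^2/n^{2\ell}<\infty$. The claim now follows from Theorem~\ref{thm:main}.

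\subsection{The explicit weight}

We prove Theorem~\ref{thm:explicit}. Let $\eta_k:=\Gamma(k-1/p)/\Gamma(k)$. Since $\sum_k\eta_kz^{k-1}=\Gamma(1/q)(1-z)^{-1/q}$, we have
\begin{equation}\label{eq:Keta}
 K\eta_n=\frac{\Gamma(n+\alpha-1/p)}{c_\alpha\Gamma(n)}.
\end{equation}
We write $\eta_k^{p-1}=\Lambda(k)\,\Gamma(k)/\Gamma(k+1/q)$ with
\[
 \Lambda(x):=\frac{\Gamma(x+1/q)\,\Gamma(x-1/p)^{p-1}}{\Gamma(x)^p},\quad x>1/p.
\]
Stirling's formula shows that $\Lambda(x)\to1$ as $x\to\infty$. Together with the representation $(\log\Gamma)''(x)=\int_0^\infty te^{-xt}(1-e^{-t})^{-1}\dd t$, this gives
\[
 \log\Lambda(x)=\int_0^\infty e^{-xt}\,\frac{e^{-t/q}+(p-1)e^{t/p}-p}{t(1-e^{-t})}\dd t.
\]
The numerator is positive by the strict convexity of the exponential function. Hence $\log\Lambda$ is completely monotone and strictly decreasing, and so is $\Lambda$. By Bernstein's theorem, $\Lambda(k)=\int s^{k-1}\dd\lambda(s)$ for $k\in\N$, where $\lambda$ is a finite positive measure on $[0,1]$. Further, $\Gamma(k)/\Gamma(k+1/q)=\int t^{k-1}\dd\omega(t)$, where $\omega$ has the density $(1-t)^{1/q-1}/\Gamma(1/q)$ on $(0,1)$. Thus $\eta_k^{p-1}=\iint(st)^{k-1}\dd\lambda\dd\omega$, and the sum in~\eqref{eq:explicit} equals
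\[
 \mu_n:=\iint(st)^{n-1}(1-st)^\alpha\dd\lambda(s)\dd\omega(t)>0.
\]
As $\sum_ja_jz^j=(1-z)^{-\alpha}$, Tonelli's theorem yields $K^*\mu=\eta^{p-1}$. So $\mu$ is admissible, $h=\eta$, and $\rho[\mu]=\rho^{(\alpha,p)}$ by~\eqref{eq:Keta}.

From $1-st\geq1-t$, we get
\begin{equation}\label{eq:mulower}
 \mu_n\geq\Lambda(n)\,\frac{c_\alpha\Gamma(n)}{\Gamma(n+\alpha+1/q)},
\end{equation}
and therefore
\[
 \rho_n^{(\alpha,p)}\geq\frac{\Lambda(n)}{\Lambda(n+\alpha)}\left(\frac{c_\alpha\Gamma(n)}{\Gamma(n+\alpha)}\right)^p.
\]
This proves~\eqref{eq:knopp}. Finally, $h_k\asymp k^{-1/p}$, so $h\notin\ell^p(\N)$. We have $M_n\gtrsim n^{-1/q}$ by~\eqref{eq:mulower} and $M_n\lesssim n^{-1/q}$ by~\eqref{eq:HM}. Hence $G_n\asymp n^{1/q}$, condition~\eqref{eq:reg} holds, and the series in~\eqref{eq:test} is comparable with the harmonic series. The optimality follows from Proposition~\ref{prop:suff} and Theorem~\ref{thm:main}(iii).

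\section{Conjectures on the higher order inequalities}\label{sec:conj}

Let $\alpha=\ell\in\N$, and let the sequences start at $n=\ell$. It was conjectured in~\cite{GKS}, and proved in~\cite{SW1}, that $(-\Delta)^\ell n^{\ell-1/2}/n^{\ell-1/2}$ is a weight of order $\ell$ for $p=2$. Theorem~\ref{thm:integer} gives the analogous statement for every $p$, together with an optimal improvement. For $\ell=p=2$, this improvement is~\eqref{eq:new}, and for $\ell=1$, it is the weight of~\cite{FKP}.

\begin{proposition}\label{prop:power}
Let $p>1$ and $\gamma_n:=n^{\ell-1/p}$. Let $P$ be the polynomial of degree less than $\ell$ which agrees with $\gamma$ at $0,\dots,\ell-1$. Then $-\Delta_p^{(\ell)}\gamma/(\gamma-P)^{p-1}$ is an optimal weight of order $\ell$, and it dominates the non-negative sequence $-\Delta_p^{(\ell)}\gamma/\gamma^{p-1}$.
\end{proposition}

\begin{proof}
The sequence $g:=\gamma-P$ vanishes at $0,\dots,\ell-1$. For $n\geq\ell$, we have $\nabla^\ell g_n=\nabla^\ell\gamma_n=\Phi(n-\ell)$, where
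\[
 \Phi(x):=c_\ell\int_{[0,1]^\ell}(x+t_1+\dots+t_\ell)^{-1/p}\dd t,\quad x\geq0.
\]
In particular, $g_n>0$ for $n\geq\ell$. As a mixture of shifts of $x^{-1/p}$, the function $\Phi$ is a Stieltjes function. The reciprocal of a non-zero Stieltjes function is a Bernstein function, and a negative power of a non-zero Bernstein function is completely monotone; see~\cite[Chaps.~3 and~7]{SSV}. Thus $\Phi^{p-1}$ is completely monotone on $(0,\infty)$. It is also continuous at $0$, so $-\Delta_p^{(\ell)}g=-\Delta_p^{(\ell)}\gamma\geq0$ for $n\geq\ell$. Since $\nabla^\ell g_n$ is of the order $n^{-1/p}$ and $g_n\sim n^{\ell-1/p}$, both series in Theorem~\ref{thm:integer}(i) are comparable with the harmonic series. Lastly, the forward differences of $\gamma$ at $0$ of orders less than $\ell$ are non-negative. Newton's formula then shows that $P(n)\geq0$ for $n\geq\ell$.
\end{proof}

We now address two conjectures of~\cite{SW2}. The first one, \cite[Rem.~2.14]{SW2}, predicts that the weight $\rho^{(\ell,p)}$, that is,~\eqref{eq:explicit} with $n$ replaced by $n-\ell+1$, expands in powers of $1/n$ with positive coefficients. The second one predicts that
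\[
 \tilde\rho^{(\ell,p)}:=\frac{-\Delta_p^{(\ell)}\tilde g}{\tilde g^{\,p-1}},\qquad\tilde g_n:=n^{1-1/p}\prod_{j=1}^{\ell-1}(n-j),
\]
is an optimal weight for all $\ell$ and $p$, as is known for $\ell=1$ and for $p=2$. The first conjecture is true. The second one is false, because $\tilde\rho^{(\ell,p)}$ need not be non-negative.

\begin{theorem}\label{thm:conj}
Let $\ell\in\N$ and $p>1$.
\begin{enumerate}
\item[\rm(i)] There are numbers $A_k>0$ such that $\rho_n^{(\ell,p)}=\sum_{k=0}^{\infty}A_kn^{-\ell p-k}$ for all $n\geq\ell$.
\item[\rm(ii)] The sequence $\tilde\rho^{(\ell,p)}$ is an optimal weight whenever it is non-negative. However, for each $\ell\geq10^5$, we have $\tilde\rho^{(\ell,p)}_{\ell+1}<0$ for all $p$ sufficiently close to $1$.
\end{enumerate}
\end{theorem}

The proof of (ii) uses the following lemma, which is established in Appendix~\ref{app:negative}.

\begin{lemma}\label{lem:negative}
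Let $\Pi(y):=\prod_{j=1}^{\ell-1}(y-j)$ and
\[
 \phi(x):=\sum_{j=0}^{\ell}(-1)^{\ell-j}\binom{\ell}{j}\Pi(x+j)\log(x+j),\quad x>0.
\]
Then $\phi>0$. If $\ell\geq10^5$, then $\Theta:=\sum_{j=0}^{\ell}(-1)^j\binom{\ell}{j}\log\phi(1+j)<0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
(i) Put $z=1/n$ and $m=\ell-j$ in the shifted formula~\eqref{eq:explicit}. The Gamma quotients become finite products, and we obtain
\begin{equation}\label{eq:expand}
 \rho_n^{(\ell,p)}=c_\ell^{p-1}z^{\ell(p-1)}\prod_{i=0}^{\ell-1}(1-iz)^{1-p}\sum_{m=0}^{\ell}(-1)^{\ell-m}\binom{\ell}{m}F_m(z),
\end{equation}
where
\[
 F_m(z):=\prod_{i=0}^{m-1}\left(\frac{1-iz}{1-(i+1/p)z}\right)^{p-1}=\exp\sum_{k=1}^{\infty}Q_k(m)z^k
\]
and
\[
 Q_k(m):=\frac{p-1}{k}\sum_{i=0}^{m-1}\bigl((i+1/p)^k-i^k\bigr).
\]
The power series of the product and of the functions $F_m$ in~\eqref{eq:expand} converge for $|z|<1/(\ell-1+1/p)$, which covers all $n\geq\ell$.

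Let $\mathcal C$ be the cone of non-negative linear combinations of the polynomials $\binom mr$, $r\geq0$, in the variable $m$. It is closed under products, as one sees by counting pairs of subsets according to their union. It is also closed under the summation $Q\mapsto\sum_{i<m}Q(i)$. Therefore $Q_k\in\mathcal C$, and $Q_k$ has degree $k$. The coefficient of $z^k$ in $F_m(z)$ is then a polynomial of degree at most $k$, equal to $Q_1^k/k!=(m/q)^k/k!$ plus an element of $\mathcal C$. The alternating sum in~\eqref{eq:expand} extracts the coefficient of $\binom m\ell$ from this polynomial. This coefficient is zero for $k<\ell$. For $k\geq\ell$, it is positive, because it is positive for $m^k$. The product over $i$ in~\eqref{eq:expand} has non-negative Taylor coefficients and the constant term $1$, and (i) follows.

(ii) As $\tilde g_n\sim n^{\ell-1/p}$ and $\nabla^\ell\tilde g_n\sim c_\ell n^{-1/p}$, the first claim follows from Theorem~\ref{thm:integer}(i). Now fix $\ell$ and let $p\to1$. For $n\geq1$, we have
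\[
 \tilde g_n=\Pi(n)\bigl(1+q^{-1}\log n+\Oo(q^{-2})\bigr),
\]
and the $\ell$-th difference of $\Pi$ vanishes. Hence $\nabla^\ell\tilde g_{\ell+x}=q^{-1}\phi(x)\bigl(1+\Oo(p-1)\bigr)$ for $x=1,\dots,\ell+1$. Raising this to the power $p-1$ and taking the alternating sum, we arrive at
\[
 -\Delta_p^{(\ell)}\tilde g_{\ell+1}=q^{1-p}(p-1)\bigl(\Theta+\Oo(p-1)\bigr).
\]
Lemma~\ref{lem:negative} concludes the proof.
\end{proof}

Two questions remain open.
\begin{enumerate}
\item Is there an explicit form of the criterion in Proposition~\ref{prop:null} for $\alpha+p\leq2$? By Remark~\ref{rem:sharp}, it has to use more than the size of $M_n$.
\item For which pairs $(\ell,p)$ is $\tilde\rho^{(\ell,p)}$ non-negative? In particular, is it so for all $p\geq2$?
\end{enumerate}

\appendix
\section*{Appendices}
\setcounter{section}{1}
\setcounter{subsection}{0}

\subsection{Proof of Lemma~\ref{lem:dense}}\label{app:dense}

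By translation invariance, we may take $m=1$. For $\beta\geq0$, the Taylor coefficients of $(1-z)^\beta$ are summable, so $\nabla^\beta$ is bounded on $\ell^p(\N)$. Let $y\in\ell^q(\N)$ annihilate the subspace in question, that is, $(\nabla^\alpha)^*y=0$. For an integer $r\geq\alpha$, we get $(\nabla^r)^*y=(\nabla^{r-\alpha})^*(\nabla^\alpha)^*y=0$. Thus $y$ is a polynomial. Since it belongs to $\ell^q(\N)$, it vanishes, and the Hahn--Banach theorem gives the claim.

\subsection{Proof of Lemma~\ref{lem:jensen}}\label{app:jensen}

For $x,y\geq0$, let $F(x,y):=y^p-x^p-px^{p-1}(y-x)$. We use the known comparison
\[
 F(x,y)\asymp(y^{p/2}-x^{p/2})^2,
\]
see, for example,~\cite{BJLP}. It is trivial for $x=0$, and by homogeneity it suffices to check it for $x=1$. The quotient of the two sides is then continuous and positive on $[0,\infty)\setminus\{1\}$, with the limits $2(p-1)/p$ at $y=1$ and $1$ at infinity.

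Put $y_k:=\psi_k^{2/p}$ and $\bar y:=\sum_k\pi_ky_k$. Then
\[
 \sum_k\pi_kF(x,y_k)=\sum_k\pi_ky_k^p-\bar y^{\,p}+F(x,\bar y).
\]
Hence the left-hand side in the lemma equals $\min_{x\geq0}\sum_k\pi_kF(x,y_k)$. This is comparable with $\min_{z\geq0}\sum_k\pi_k(\psi_k-z)^2$. The restriction $z\geq0$ can be dropped because $\psi\geq0$.

\subsection{Proof of Lemma~\ref{lem:reg}}\label{app:reg}

For $\alpha\geq1$, the claim is immediate from~\eqref{eq:HM}. Let $\alpha<1$ and $r:=\max\{1,q-1\}$. The assumptions $\alpha>0$ and $\alpha+p>2$ mean that $(1-\alpha)r<1$.

Let $L$ be a power of two and $I:=\{L,\dots,2L-1\}$. For $k\in I$, formula~\eqref{eq:a} gives $H_k\lesssim Y_k+M_L$, where $Y_k:=\sum_{k\leq n<4L}a_{n-k}\mu_n$. By Minkowski's inequality,
\[
 \Bigl(\frac1L\sum_{k\in I}Y_k^r\Bigr)^{1/r}\leq\Bigl(\frac1L\sum_{i<4L}a_i^r\Bigr)^{1/r}\sum_{L\leq n<4L}\mu_n\lesssim L^{\alpha-1}\sum_{L\leq n<4L}\mu_n\lesssim M_L.
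\]
Since $q-1\leq r$, the inequality between power means yields
\[
 \sum_{k\in I}h_k\lesssim LM_L^{q-1}\leq2\sum_{L/2<k\leq L}M_k^{q-1}.
\]
Summing over all powers of two with $L\leq n$, we obtain $\sum_{k\leq n}h_k\lesssim G_n$.

\subsection{Proof of Lemma~\ref{lem:negative}}\label{app:negative}

We insert $\log y=\int_0^\infty\bigl((1+s)^{-1}-(y+s)^{-1}\bigr)\dd s$ in the definition of $\phi$. The $\ell$-th difference annihilates both $\Pi(y)$ and the polynomial $(\Pi(y)-\Pi(-s))/(y+s)$. Writing $(y+s)^{-1}=\int_0^\infty e^{-(y+s)t}\dd t$, we get
\[
 \phi(x)=(\ell-1)!\int_0^\infty e^{-xt}W(t)\dd t,\qquad W(t):=(1-e^{-t})^\ell\int_0^\infty R(s)e^{-st}\dd s,
\]
where $R(s):=\prod_{j=1}^{\ell-1}(1+s/j)$. In particular, $\phi>0$. We have $W(0+)=1$, and the identity $(s+\ell)R(s)=(s+1)R(s+1)$ implies
\begin{align*}
 W'(t)&=(1-e^{-t})^{\ell-1}\int_0^\infty\bigl((s+\ell)e^{-(s+1)t}-se^{-st}\bigr)R(s)\dd s\\
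 &=-(1-e^{-t})^{\ell-1}\int_0^1sR(s)e^{-st}\dd s<0.
\end{align*}
Integration by parts gives
\[
 \phi(x)=\frac{(\ell-1)!}{x}\bigl(1-\chi(x)\bigr),\qquad\chi(x):=\int_0^\infty e^{-xt}|W'(t)|\dd t.
\]
The function $\chi$ is completely monotone and takes values in $(0,1)$.

Let $\mathcal Tv:=\sum_{j=0}^{\ell}(-1)^j\binom{\ell}{j}v(1+j)$. This functional annihilates constants and maps $e^{-xt}$ to $e^{-t}(1-e^{-t})^\ell$. It is therefore non-negative on completely monotone functions, in particular on the powers of $\chi$. Expanding $\log(1-\chi)$, we find
\[
 \Theta=\mathcal T(-\log x)-\sum_{k=1}^{\infty}\frac{\mathcal T(\chi^k)}{k}\leq\mathcal T(-\log x)-\mathcal T\chi.
\]
For the second term, a Beta integral gives
\[
 \mathcal T\chi=\int_0^1sR(s)\int_0^\infty e^{-(1+s)t}(1-e^{-t})^{2\ell-1}\dd t\dd s=\int_0^1\frac{s}{2\ell+s}\prod_{j=\ell}^{2\ell-1}\frac{j}{j+s}\dd s\geq\frac{1}{8\ell+4}.
\]
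For the first term, we use $-\log x=\int_0^\infty(e^{-xt}-e^{-t})t^{-1}\dd t$ and substitute $y=e^{-t}$. We split the resulting integral at $y=5/\ell$ and use $\log(1/y)\geq1-y$ on the upper part. This yields
\[
 \mathcal T(-\log x)=\int_0^1\frac{(1-y)^\ell}{\log(1/y)}\dd y\leq\frac1\ell\left(\frac{1}{\log(\ell/5)}+e^{-5}\right).
\]
If $\ell\geq10^5$, the bracket is less than $0.109<1/9$, while $8\ell+4<9\ell$. Hence $\Theta<0$.

\end{document}
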